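\documentclass[a4paper,11pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,array}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Problem}[2]{\par\smallskip\begingroup\leftskip=1em\rightskip=1em
\noindent\textbf{Problem #1.}\enspace\itshape #2\par\endgroup\smallskip}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}
\begin{document}
{\raggedright\LARGE On the strength of a solid with arbitrary pores\par}
\smallskip
\smallskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract.}
Gurson obtained his yield criterion for porous metals from one hollow sphere.
It has been conjectured that its hydrostatic value bounds the strength of every
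isotropic pore geometry, and that the same holds for power-law solids.
We prove the conjecture without the isotropy assumption. A von Mises solid of
yield stress $\sigma_0$ and porosity $f$ carries no mean stress above
$\frac23\sigma_0\ln(1/f)$. The classical general bound has order $f^{-1/2}$.
We also find the exact largest mean stress at each equivalent stress.
When the response is cubic or isotropic, Gurson's entire surface is an outer bound.
Hollow spheres remain optimal under dilation when the solid is compressible.
The proofs use a periodic obstacle problem to surround any pore set by nested
coatings. They hold in every dimension $d\ge2$.

\section*{Results and open questions}
In this summary $d=3$. For a macroscopic stress with mean part $\Sigma_m$ and
von Mises equivalent $\Sigma_\eq$, put $p=3|\Sigma_m|/(2\sigma_0)$ and
$q=\Sigma_\eq/\sigma_0$.

\medskip
\begingroup\small\noindent
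\begin{tabular}{@{}p{1.6em}>{\raggedright\arraybackslash}p{\dimexpr\linewidth-3.2em\relax}@{}}
\textbf{1}& Every pore geometry obeys $q\le1-f$ and $p\le q+\ln[(1-q)/f]$.
Equality in the second bound is attained at each $q$. Power laws have a
corresponding sharp bound. The optimum at a prescribed third invariant is open.\\[3pt]
\textbf{2}& A cubic or isotropic strength domain obeys Gurson's inequality
$q^2+2f\cosh p\le1+f^2$. In the isotropic case one family of ellipses refines
both this inequality and the linear-comparison bound. The sharp isotropic
surface away from the hydrostatic axis is open.\\[3pt]
\textbf{3}& With a finite bulk modulus and a subquadratic shear energy, hollow
spheres maximize the energy of dilation. Superquadratic and frictional solids
are not covered.
\end{tabular}
\endgroup

\medskip
Problem 1 paraphrases the conjecture stated by Idiart \cite{idiart}.
Problems 2 and 3 are extensions of it formulated here.

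Fix $d\ge2$ and put $\alpha=(d-1)/d$. The period lattice is arbitrary, the cell has
unit volume, $\langle\cdot\rangle$ is the cell average and
$\Var g=\langle g^2\rangle-\langle g\rangle^2$. A pore set $P$ is a measurable
subset of the period torus of volume $f\in(0,1)$. Its indicator is $\chi$ and its
complement $S$ is the solid. Let $e(v)$ be the symmetric gradient, $A'$ the
trace-free part of a symmetric matrix and $|A|$ its Frobenius norm.
For a strain rate $D$ and a stress $\Sigma$ set
\[
 D_\eq=\sqrt\alpha\,|D'|,\qquad \Sigma_\eq=|\Sigma'|/\sqrt\alpha,\qquad
 \Sigma_m=\tr\Sigma/d .
\]
For $d=3$ these are the usual quantities. We abbreviate the invariants by
\[
 \xi=\alpha|\tr D|,\qquad \eta=D_\eq,\qquad
 p=\frac{|\Sigma_m|}{\alpha\sigma_0},\qquad q=\frac{\Sigma_\eq}{\sigma_0}.
\]
Given $\Sigma$ and $\xi,\eta\ge0$, there is a $D$ with these invariants and
$\Sigma:D=\sigma_0(p\xi+q\eta)$. We call it aligned with $\Sigma$.

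A \emph{subquadratic potential} is a convex function
$\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ for which
$z\mapsto\varphi(\sqrt z)$ is concave. It is continuous and nondecreasing.
The power laws $\varphi(s)=\sigma_0s^{1+\nu}/(1+\nu)$ with $0\le\nu\le1$ are examples.
They range from perfect plasticity to linear viscosity.
A velocity $v$ is admissible for $D$ if $v-Dx\in H^1_{\rm per}$ and $\dv v=0$
almost everywhere on $S$. The effective potential is
\[
 \Phi_P(D)=\inf\{\langle\one_S\,\varphi(e(v)_\eq)\rangle:\ v\text{ admissible for }D\}.
\]
The geometry $P$ \emph{carries} $\Sigma$ if $\Sigma$ is the mean of a periodic,
symmetric, divergence-free field $\sigma\in L^2$ which vanishes on $P$ and has
$\sigma_\eq\le\sigma_0$. In that case every $v$ admissible for $D$ satisfies
\begin{equation}\label{work}
 \Sigma:D=\langle\sigma:e(v)\rangle\le\sigma_0\langle\one_S\,e(v)_\eq\rangle .
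\end{equation}
None of our bounds depends on the period, so they pass to limits of periodic responses.

\section{The strongest pore geometry}
\Problem{1}{For a perfectly plastic or power-law solid, is the hydrostatic flow
stress of a hollow sphere an upper bound for every isotropic distribution of pores
with the same porosity?}

Yes, and no symmetry is needed. The hydrostatic statement is the case $\eta=0$ of a
bound which is sharp for all values of the two invariants.

\begin{theorem}\label{main}
For every subquadratic potential, every pore set of volume $f$ and every $D$,
\begin{equation}\label{sharp}
 \Phi_P(D)\le\int_f^1\varphi\big(\max\{\xi/t,\ \xi+\eta\}\big)\,dt .
\end{equation}
For each $\xi,\eta\ge0$ equality holds for some $P$ and some $D$ with these
invariants. When $\eta=0$ it holds for a space-filling assemblage of similar
hollow balls.
\end{theorem}

For a power law with $\nu>0$, the mean stress under a dilation $D$ is
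$(1+\nu)\Phi_P(D)/\tr D$, by homogeneity. Theorem~\ref{main} bounds its magnitude by
$\alpha\sigma_0\xi^\nu(f^{-\nu}-1)/\nu$, which is the flow stress of the hollow ball.
Perfect plasticity gives the following explicit form.

\begin{corollary}\label{plastic}
If a pore set of volume $f$ carries $\Sigma$, then
\[
 q\le1-f,\qquad p\le q+\ln\frac{1-q}{f}.
\]
For each $q\in[0,1-f]$ some geometry carries a stress with equality in the second
bound. In particular the largest mean stress over all geometries is
$\alpha\sigma_0\ln(1/f)$.
\end{corollary}

Gurson \cite{gurson} worked with a single hollow sphere. Leblond, Perrin and Suquet
\cite{lps} treated power laws and the assemblages of Hashin \cite{hashin}.
Idiart \cite{idiart} found sequential laminates with exactly the same hydrostatic
response and took this as evidence for the conjecture. For an arbitrary isotropic
geometry, the best earlier bound known to us comes from a linear comparison medium.
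It is due to Ponte Casta\~neda, Willis and Suquet \cite{pc,willis,suquet}.
In space it reads
\begin{equation}\label{classical}
 (1+\tfrac23f)\,q^2+fp^2\le(1-f)^2 .
\end{equation}
At $f=10^{-3}$ it allows a mean stress of about $21.06\,\sigma_0$.
Corollary~\ref{plastic} replaces this by $4.605\ldots\sigma_0$.

The method starts from Bogdan's replacement of doubly coated balls
\cite[Problem 7]{bogdan}. He uses periodic obstacle problems to construct a body
$O$ and cavities $K\subset O$, with a potential whose Laplacian is
$(|K|/|O|)\one_O-\one_K$ and which vanishes outside $O$. Identities for concentric
balls then survive in a geometry with no spheres. There the body is chosen first
and the cavities are designed. Here the cavities are given, and the obstacle
supplies a body of every volume between $f$ and one.

This construction is known in potential theory as partial balayage \cite{gs,gr}.
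Ouyang, Spector and Stockdale \cite{oss} used such a sweeping, followed by an $L^2$
estimate off the swept set, to bound the Riesz transform. In the plane, the
logarithmic inequality of Eremenko and Hamilton \cite{eh} for the Beurling transform
of an indicator is a close relative of the hydrostatic plastic bound.
See also Guerra \cite{guerra} for sharp inequalities for planar Hessians.
The proofs below do not depend on these results.

\subsection*{Coatings around an arbitrary pore set}
For a periodic scalar $g\in L^2$ let $\psi$ be the periodic mean-zero solution of
$\Delta\psi=g-\langle g\rangle$, and put $Hg=(\nabla^2\psi)'$.
If $\langle g\rangle=\tr D$, the velocity $v=Dx+\nabla\psi$ has
\begin{equation}\label{trial}
 \dv v=g,\qquad e(v)'=D'+Hg .
\end{equation}
At a nonzero frequency of direction $n$ the symbol of $H$ is $n\otimes n-I/d$.
Its squared norm is $\alpha$. Parseval's identity therefore gives
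\begin{equation}\label{parseval}
 \langle(D'+Hg)_\eq^2\rangle=\eta^2+\alpha^2\Var g .
\end{equation}

\begin{lemma}[Nested coatings]\label{coat}
For every pore set there is a measurable function $\beta$ on the torus, with values
in $[f,1]$, whose sublevel sets $O_b=\{\beta\le b\}$ have the following properties.
The set $O_f$ equals $P$ up to a null set. For $f\le b<1$ one has $|O_b|=b$ and
\begin{equation}\label{outside}
 H(\chi/f)=H(\one_{O_b}/b)\qquad\text{almost everywhere outside }O_b .
\end{equation}
\end{lemma}
\begin{proof}
\emph{One coating.}
Fix $f<b<1$ and consider the convex continuous functional
\[
 J(u)=\Big\langle\tfrac12|\nabla u|^2+\frac{u^+}{b}-\frac{\chi u}{f}\Big\rangle
 \qquad\text{on }H^1_{\rm per}.
\]
With $c=\langle u\rangle$, the inequalities of Jensen and Poincar\'e give
\[
 J(u)\ge\tfrac12\|\nabla u\|_2^2-C\|\nabla u\|_2+c^+/b-c .
\]
Since $b<1$, the functional is coercive and has a minimizer $u_b$.
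Its optimality condition is
\[
 \Delta u_b=\theta/b-\chi/f ,
\]
where $0\le\theta\le1$, with $\theta=1$ on $\{u_b>0\}$ and $\theta=0$ on $\{u_b<0\}$.
The right side is bounded. Hence $u_b$ is continuous and belongs to $H^2$.
Testing with $u_b^-=\max(-u_b,0)$ gives
$\|\nabla u_b^-\|_2^2+\langle\chi u_b^-\rangle/f=0$. Thus $u_b\ge0$.

Put $U_b=\{u_b>0\}$. The gradient of a Sobolev function vanishes almost everywhere
on each of its level sets. Applying this to $u_b$ and then to $\nabla u_b$ gives
$\nabla^2u_b=0$ almost everywhere outside $U_b$. There $\theta/b=\chi/f$.
Because $1/f>1/b$, this forces $\chi=\theta=0$ there. Consequently $P\subset U_b$ up
to a null set, and
\[
 \Delta u_b=\one_{U_b}/b-\chi/f .
\]
Taking the mean gives $|U_b|=b$. The difference $H(\one_{U_b}/b)-H(\chi/f)$ is
$(\nabla^2u_b)'$, so it vanishes almost everywhere outside $U_b$.

\smallskip\noindent\emph{Nesting.}
Let $f<a<b<1$ and $z=(u_a-u_b)^+$. Where $z>0$ we have $u_a>0$, and hence
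$\Delta(u_a-u_b)\ge1/a-1/b$. Testing with $z$ gives
$-\|\nabla z\|_2^2\ge(1/a-1/b)\langle z\rangle$. Thus $z=0$ and $U_a\subset U_b$.

Define $\beta(x)=\inf\{b\in(f,1):x\in U_b\}$, with value one if there is no such $b$.
For $f\le b<1$ the set $O_b=\bigcap_{a>b}U_a$ has volume $b$. For $b>f$ it contains
$U_b$, and $O_f$ contains almost all of $P$. Equality of the volumes shows that
$O_b=U_b$ and $O_f=P$ up to null sets.
\end{proof}

The function $\beta$ takes the place of the normalized radial coordinate $r^d$.
It carries volume on $S$ to Lebesgue measure on $(f,1)$.
Take $g=(\tr D)\chi/f$ in \eqref{trial}. The resulting velocity is admissible.
Outside $O_b$, identity \eqref{outside} lets us replace $g$ by $(\tr D)\one_{O_b}/b$
in $Hg$. Enlarging the integral to the whole cell and using \eqref{parseval} gives
\begin{equation}\label{tail}
 \big\langle\one_{\{\beta>b\}}(D'+Hg)_\eq^2\big\rangle
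 \le\eta^2+\xi^2\,\frac{1-b}{b}\qquad(f\le b<1).
\end{equation}
The next lemma turns these quadratic estimates into a nonlinear one.
It is a form of the classical majorization inequality.

\begin{lemma}\label{major}
Let $s:[f,1]\to[0,\infty)$ be nonincreasing. Suppose that $X\ge0$ is measurable and
\[
 \langle\one_{\{\beta>b\}}X^2\rangle\le\int_b^1s^2\,dt\qquad(f\le b<1).
\]
Then, for every nondecreasing $w:[f,1]\to[0,\infty)$ and every subquadratic potential,
\[
 \langle\one_S\,w(\beta)X^2\rangle\le\int_f^1ws^2\,dt,\qquad
 \langle\one_S\,\varphi(X)\rangle\le\int_f^1\varphi(s)\,dt .
\]
\end{lemma}
\begin{proof}
Write $w=\int_0^\infty\one_{\{w>c\}}\,dc$. Each nonempty set $\{w>c\}$ is an interval
ending at one, and $\beta$ has no atoms on $S$. Integrating the hypothesis in $c$
gives the first inequality.

Let $G(z)=\varphi(\sqrt z)$ and $\delta>0$. Take for $w(t)$ the right derivative of
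$G$ at $s(t)^2+\delta$. It is finite, nonnegative and nondecreasing in $t$.
Monotonicity and concavity give
\[
 G(X^2)\le G(X^2+\delta)\le G\big(s(\beta)^2+\delta\big)
      +w(\beta)\big(X^2-s(\beta)^2\big).
\]
The last term has nonpositive integral over $S$, by the first inequality.
Now let $\delta\downarrow0$.
\end{proof}

\subsection*{Hollow balls between plates}
Fix $f\le b\le1$ and use the unit cube as period cell. Fill the slab $0<x_d<b$, up
to a null set, with disjoint balls. In a ball of radius $R$ put $t=b(r/R)^d$, where
$r$ is the distance to its center. In the plate $b<x_d<1$ put $t=x_d$.
The function $t$ is uniformly distributed on $(0,1)$, so $P_b=\{t<f\}$ has volume $f$.
The set $P_1$ is Hashin's assemblage, and $P_f$ is a void layer.

\begin{lemma}\label{stress}
Let $\tau\ge0$ be bounded and measurable on $[f,1]$ and constant on $(b,1]$. Put
\[
 \lambda(t)=\alpha\int_f^t\frac{\tau(a)}{a}\,da\qquad(f\le t\le b).
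\]
There is a bounded periodic divergence-free stress $\sigma$, vanishing on $P_b$,
with $\sigma_\eq=\tau(t)$ in the solid and
\[
 \langle\sigma\rangle=\lambda(b)I+(1-b)\tau(1)(I-e_d\otimes e_d).
\]
In the solid part of each ball, $\sigma_m=\lambda(t)+\alpha\tau(t)$.
\end{lemma}
\begin{proof}
In each shell take $\sigma=\lambda(t)I+\tau(t)(I-n\otimes n)$, with $n$ the radial unit
vector. Radial equilibrium requires $r\,d\lambda/dr=(d-1)\tau$. This is the equation
$t\lambda'=\alpha\tau$. The traction on the pore vanishes because $\lambda(f)=0$.
In the plate take $\sigma=\lambda(b)I+\tau(1)(I-e_d\otimes e_d)$.

On each ball the field $\sigma-\lambda(b)I$ has zero boundary traction.
Its extension by zero is divergence free, and testing with linear functions shows
that its integral is zero. On the plate it also has zero traction on both faces.
These pieces sum in $L^2$, which proves equilibrium and the formula for the mean.
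Finally, the stress $I-n\otimes n$ has equivalent value one and mean part $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may suppose $D\ne0$. Put $s(t)=\max\{\xi/t,\xi+\eta\}$ and $b_*=\xi/(\xi+\eta)$.
Then $s=\xi/t$ for $t\le b_*$ and $s=\xi+\eta$ for $t\ge b_*$.

\smallskip\noindent\emph{The upper bound.}
Take $g=(\tr D)\chi/f$ and $X=(D'+Hg)_\eq$. We check the hypothesis of
Lemma~\ref{major}. If $b\le b_*$, then
\[
 \int_b^1s^2\,dt=\frac{\xi^2}{b}-\xi(\xi+\eta)+\eta(\xi+\eta)
   =\eta^2+\xi^2\,\frac{1-b}{b},
\]
and \eqref{tail} is the required inequality.

If $b>b_*$, the number $\eta_1=\xi(1-b)/b$ is less than $\eta$. Split $D'$ into two
parallel parts with equivalent values $\eta_1$ and $\eta-\eta_1$. Apply \eqref{tail}
with the first part in place of $D'$. Its right side becomes $\xi^2(1-b)/b^2$.
The triangle inequality in $L^2(\{\beta>b\})$ now gives
\[
 \langle\one_{\{\beta>b\}}X^2\rangle^{1/2}
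 \le\sqrt{1-b}\,\Big(\frac\xi b+\eta-\eta_1\Big)=\sqrt{1-b}\,(\xi+\eta).
\]
This is again the required inequality. Lemma~\ref{major} proves \eqref{sharp}.

\smallskip\noindent\emph{Attainment.}
Put $b=\max(f,b_*)$ and use the geometry $P_b$. The strain rate
\[
 D=\frac{\xi I+\eta\,(I-d\,e_d\otimes e_d)}{d-1}
\]
has invariants $\xi,\eta$, and $(I-e_d\otimes e_d):D=\xi+\eta$.
Let $\tau(t)$ be the right derivative of $\varphi$ at $s(t)$.
The stress of Lemma~\ref{stress} satisfies
\[
 \langle\sigma\rangle:D=\int_f^b\tau\,\frac\xi t\,dt+(1-b)\tau(1)(\xi+\eta)
 =\int_f^1\tau s\,dt .
\]
For an admissible $v$ the strain rate $e=e(v)$ is trace free in the solid.
There $\sigma:e\le\tau e_\eq$, and convexity gives
\[
 \varphi(e_\eq)\ge\varphi(s)+\tau(e_\eq-s)\ge\varphi(s)+\sigma:e-\tau s .
\]
Integrate over the solid and use $\langle\sigma:e\rangle=\langle\sigma\rangle:D$.
The last two terms cancel, which gives the reverse of \eqref{sharp}.
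If $\eta=0$, then $b=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{plastic}]
Take $\varphi(s)=\sigma_0s$ and $D$ aligned with $\Sigma$.
By \eqref{work} and \eqref{sharp},
\[
 p\xi+q\eta\le\int_f^1\max\{\xi/t,\xi+\eta\}\,dt\qquad(\xi,\eta\ge0).
\]
The choice $(\xi,\eta)=(0,1)$ gives $q\le1-f$. The choice $(\xi,\eta)=(1-q,q)$ then gives
\[
 (1-q)p+q^2\le(1-q)\ln\frac{1-q}{f}+q .
\]
This is the second bound. For equality use Lemma~\ref{stress} with $b=1-q$ and
$\tau=\sigma_0$. The last assertion follows from $q+\ln(1-q)\le0$, with equality
only at $q=0$.
\end{proof}

Infinitely many pores are not needed to approach these values. Keep finitely many of
the balls, and fill the rest of the slab with solid under the stress $\lambda(b)I$.
The cell carries the same mean stress, at a porosity as near to $f$ as desired.

\section{Gurson's surface at every triaxiality}
\Problem{2}{Is Gurson's criterion an outer bound under combined pressure and shear
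when the pores have arbitrary shapes and positions?}

It is, provided that the strength domain has at least cubic symmetry.
Some symmetry is necessary. A stack of plates carries a stress with $p=q=1-f$, which lies
outside Gurson's surface. The hypothesis below concerns only the loads that are
carried, and places no condition on the pore set.

\begin{theorem}\label{gurson}
Let $\mathcal G$ be the group of signed permutation matrices.
For every subquadratic potential, every pore set of volume $f$ and every $D$,
\begin{equation}\label{average}
 \frac1{|\mathcal G|}\sum_{R\in\mathcal G}\Phi_P(RDR^T)
 \le\int_f^1\varphi\Big(\sqrt{\eta^2+\xi^2/t^2}\Big)\,dt .
\end{equation}
If $P$ carries $R\Sigma R^T$ for every $R\in\mathcal G$, then
\begin{equation}\label{criterion}
 q^2+2f\cosh p\le1+f^2 .
\end{equation}
\end{theorem}

For $d=3$ the right side of \eqref{average} is the dissipation which Gurson's trial
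field yields for a hollow sphere \cite{gurson,lps}. Inequality \eqref{criterion} is
his criterion.

\begin{proof}
\emph{The potential.}
Use $g=(\tr D)\chi/f$ in \eqref{trial} for all the rotated loads. The average of
$RD'R^T$ over $\mathcal G$ is trace free and commutes with $\mathcal G$, so it is zero.
At each point the average of $(RD'R^T+Hg)_\eq^2$ is therefore
\[
 X^2=\eta^2+(Hg)_\eq^2 .
\]
Concavity of $\varphi(\sqrt z)$ bounds the left side of \eqref{average} by
$\langle\one_S\varphi(X)\rangle$. Inequality \eqref{tail} with zero deviator gives
\[
 \langle\one_{\{\beta>b\}}X^2\rangle\le(1-b)\eta^2+\xi^2\,\frac{1-b}b
 =\int_b^1\Big(\eta^2+\frac{\xi^2}{t^2}\Big)dt .
\]
Lemma~\ref{major} proves \eqref{average}.

\smallskip\noindent\emph{The yield surface.}
For $\xi\ge0$ define
\begin{align*}
 p_\xi&=\int_f^1\frac{\xi\,dt}{t\sqrt{t^2+\xi^2}}=\arsinh(\xi/f)-\arsinh\xi,\\
 q_\xi&=\int_f^1\frac{t\,dt}{\sqrt{t^2+\xi^2}}=\sqrt{1+\xi^2}-\sqrt{f^2+\xi^2}.
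\end{align*}
The addition formula gives $f\cosh p_\xi=\sqrt{(1+\xi^2)(f^2+\xi^2)}-\xi^2$.
Hence $(p_\xi,q_\xi)$ gives equality in \eqref{criterion}.

Take $D$ aligned with $\Sigma$, with $\eta=1$. Apply \eqref{work} to each pair
$R\Sigma R^T$, $RDR^T$ and then use \eqref{average} with $\varphi(s)=\sigma_0s$.
The result is
\begin{equation}\label{support}
 q+\xi p\le\int_f^1\sqrt{1+\xi^2/t^2}\,dt=q_\xi+\xi p_\xi .
\end{equation}
The function $p_\xi$ is continuous, vanishes at zero and tends to $\ln(1/f)$.
If $p<\ln(1/f)$, choose $\xi$ with $p_\xi=p$. Then $q\le q_\xi$, which is
\eqref{criterion}. Otherwise Corollary~\ref{plastic} gives $p=\ln(1/f)$ and $q=0$,
and \eqref{criterion} holds with equality.
\end{proof}

\subsection*{A refinement of both classical surfaces}
In pure shear \eqref{classical} is tighter than \eqref{criterion}, while under pressure
the order is reversed. A comparison medium graded along the coatings gives a bound
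which contains both. Its shear response is estimated by the argument of Hashin and
Shtrikman \cite{hs}.

\begin{theorem}\label{ellipses}
Suppose that $P$ carries $R\Sigma R^T$ for every $R\in SO(d)$.
Let $w:[f,1]\to(0,1]$ be nondecreasing, put $h=d/2$, and define $M>0$ and $N>0$ by
\[
 \frac1{M+h}=\frac fh+\int_f^1\frac{dt}{w+h},\qquad N=\int_f^1\frac{w}{t^2}\,dt .
\]
Then
\begin{equation}\label{family}
 \frac{q^2}{M}+\frac{p^2}{N}\le\int_f^1\frac{dt}{w}.
\end{equation}
For $d=3$ the choice $w=1$ is \eqref{classical}. The family \eqref{family} implies
\eqref{criterion} with strict inequality whenever $p<\ln(1/f)$.
\end{theorem}
\begin{proof}
\emph{A shear trial.}
Let $\omega=w(\beta)$ on $S$ and $\omega=0$ on $P$. Put
\[
 \ell=\frac{M+h}{\omega+h},\qquad \rho=(1-\omega)\ell=(1+h)\ell-M-h .
\]
The definition of $M$ says that $\langle\ell\rangle=1$. It follows that
\[
 \langle\rho\rangle=1-M,\qquad
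 \langle\rho\ell\rangle=\langle\rho\rangle+\frac{\Var\rho}{1+h}.
\]
Let $\Gamma$ be the orthogonal projection of trace-free symmetric $L^2$ fields onto the
symmetric gradients of periodic divergence-free velocities. For a constant deviator
$A$ put $E_A=A+\Gamma(\rho A)$. Expanding $(1-\omega)|E_A-\ell A|^2\ge0$ gives
\[
 \omega|E_A|^2\le|E_A|^2-2\rho A:E_A+\rho\ell|A|^2 .
\]
Since $\Gamma$ is an orthogonal projection onto mean-zero fields,
\[
 \langle\omega|E_A|^2\rangle
 \le\big(1-2\langle\rho\rangle+\langle\rho\ell\rangle\big)|A|^2-\|\Gamma(\rho A)\|_2^2 .
\]
At each nonzero frequency $\Gamma$ has rank $d-1$. The deviators form an irreducible real
representation of $SO(d)$ of dimension $(d-1)(1+h)$. For $A=RD'R^T$, the Haar average
of $\|\Gamma(\rho A)\|_2^2$ is therefore $|D'|^2\Var\rho/(1+h)$.
The variance terms cancel. Thus the average of $\langle\omega(E_A)_\eq^2\rangle$ is at
most $M\eta^2$.

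\smallskip\noindent\emph{Adding the dilation.}
Let $D$ be aligned with $\Sigma$ and let $g=(\tr D)\chi/f$. For $A=RD'R^T$, the field
$E_A+Hg$ is the deviatoric strain rate of a velocity admissible for $RDR^T$.
By \eqref{work} and Cauchy-Schwarz,
\[
 (p\xi+q\eta)^2\le\Big(\int_f^1\frac{dt}w\Big)\big\langle\omega(E_A+Hg)_\eq^2\big\rangle .
\]
Average over $R$. The cross term is linear in $A$ and has average zero.
Inequality \eqref{tail} with zero deviator and the first part of Lemma~\ref{major},
with $s=\xi/t$, give $\langle\omega(Hg)_\eq^2\rangle\le N\xi^2$. Hence
\begin{equation}\label{dualform}
 (p\xi+q\eta)^2\le\Big(\int_f^1\frac{dt}w\Big)(M\eta^2+N\xi^2)\qquad(\xi,\eta\ge0).
\end{equation}
Taking $\xi=p/N$ and $\eta=q/M$ gives \eqref{family}. Conversely \eqref{family} implies
\eqref{dualform} by Cauchy-Schwarz.

\smallskip\noindent\emph{The two special cases.}
For $w=1$ one has $M=(1-f)/(1+f/h)$ and $N=(1-f)/f$. At $d=3$ this gives \eqref{classical}.
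Next fix $\xi\ge0$, put $s=\sqrt{1+\xi^2/t^2}$ and take $w=s(1)/s$.
The field $\omega$ is not constant, so Jensen's inequality gives
$M<\langle\omega\rangle=\int_f^1w\,dt$. At $\eta=1$ the right side of \eqref{dualform}
is then strictly less than
\[
 \int_f^1\frac{dt}{w}\int_f^1ws^2\,dt=\Big(\int_f^1s\,dt\Big)^2 .
\]
Thus \eqref{support} is strict. Choosing $\xi$ with $p_\xi=p$ gives $q<q_\xi$.
\end{proof}

\section{A compressible solid}
\Problem{3}{Do hollow spheres still maximize the energy of dilation when the solid has
a finite bulk modulus?}

They do. Let $\kappa>0$, let $\varphi$ be a subquadratic potential, and put
\[
 W(e)=\frac\kappa2(\tr e)^2+\varphi(e_\eq),\qquad
 \Phi^\kappa_P(D)=\inf_{v-Dx\in H^1_{\rm per}}\langle\one_SW(e(v))\rangle .
\]
This class includes Hencky's elastic-plastic solid. For quadratic $\varphi$ the next
theorem is the Hashin-Shtrikman upper bound on the bulk modulus of a porous solid \cite{hs}.

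\begin{theorem}\label{compressible}
If $D$ is a multiple of the identity, then $\Phi_P^\kappa(D)\le\Phi_{P_1}^\kappa(D)$ for
every pore set $P$ of volume $f$.
\end{theorem}
\begin{proof}
The energy is even, so suppose $\tr D\ge0$.

\smallskip\noindent\emph{The radial solution.}
For $c\ge0$ and $f\le t\le1$, let $s(t)$ be the minimizer of
\[
 \frac{\kappa}{2\alpha^2}z^2+\varphi(z)-\frac ct\,z\qquad\text{over }z\ge0,
\]
and put $\tau=c/t-\kappa s/\alpha^2$. By strong convexity $s$ is a continuous
nondecreasing function of $c/t$. Minimality gives $\tau\ge0$ and
\begin{equation}\label{subgradient}
 \varphi(z)\ge\varphi(s)+\tau(z-s)\qquad(z\ge0).
\end{equation}
Define $\lambda$ as in Lemma~\ref{stress} with $b=1$, and set
\[
 m(t)=\frac{\lambda(t)+\alpha c/t}{\kappa},\qquad \gamma=(tm)' .
\]
Direct differentiation gives
\begin{equation}\label{radial}
 tm'=-s/\alpha,\qquad \kappa\gamma=\lambda+\alpha\tau,\qquad
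 \kappa\gamma^2+\tau s=(t\lambda m)' .
\end{equation}
The value $m(1)$ is continuous in $c$, vanishes at $c=0$ and is at least $\alpha c/\kappa$.
Choose $c$ with $m(1)=\tr D$, and put
\[
 \mathcal E=\int_f^1\Big(\frac\kappa2\gamma^2+\varphi(s)\Big)dt .
\]

\smallskip\noindent\emph{Transfer to an arbitrary pore set.}
Let $g=m(f)$ on $P$ and $g=\gamma(\beta)$ on $S$. The mean of $g$ over $O_b$ is $m(b)$,
and $\langle g\rangle=\tr D$. For $f\le b<1$ let $g_b$ equal $m(b)$ on $O_b$ and $g$
elsewhere. The difference $g-g_b$ is a bounded function of $\beta$, has mean zero and
vanishes outside $O_b$. Approximation by step functions of $\beta$ makes it an $L^2$
limit of finite sums
\[
 \sum_jc_j\one_{O_{a_j}}/a_j,\qquad f\le a_j\le b,\qquad\sum_jc_j=0 .
\]
By \eqref{outside}, the image under $H$ of each sum vanishes outside $O_b$.
Hence $Hg=Hg_b$ there. Since $\gamma^2=(tm^2)'+(tm')^2$,
\[
 \Var g_b=b\,m(b)^2+\int_b^1\gamma^2\,dt-m(1)^2=\int_b^1(tm')^2\,dt .
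\]
Equations \eqref{parseval} and \eqref{radial} now give
$\langle\one_{\{\beta>b\}}(Hg)_\eq^2\rangle\le\int_b^1s^2\,dt$.
The function $s$ is nonincreasing in $t$. For the velocity \eqref{trial},
Lemma~\ref{major} bounds the shear energy by $\int_f^1\varphi(s)\,dt$.
Its volumetric energy in the solid is exactly $\frac\kappa2\int_f^1\gamma^2\,dt$.
Therefore $\Phi^\kappa_P(D)\le\mathcal E$.

\smallskip\noindent\emph{The assemblage.}
On $P_1$ the stress of Lemma~\ref{stress} has $\sigma_m=\kappa\gamma$ and
$\sigma_\eq=\tau$ in the solid. Convexity of the square and \eqref{subgradient} give,
for every strain $e$ at a point of the solid,
\[
 W(e)\ge\frac\kappa2\gamma^2+\varphi(s)+\sigma:e-\kappa\gamma^2-\tau s .
\]
If $v-Dx$ is periodic, then $\langle\sigma:e(v)\rangle=\lambda(1)m(1)$.
By \eqref{radial} and $\lambda(f)=0$, this is also $\int_f^1(\kappa\gamma^2+\tau s)\,dt$.
Integration over the solid gives $\Phi^\kappa_{P_1}(D)\ge\mathcal E$.
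\end{proof}

\begin{thebibliography}{99}\small
\bibitem{bogdan} P. Bogdan, On fourteen problems in the theory of composites,
arXiv:2611.29402 (2026).
\bibitem{eh} A. Eremenko and D. H. Hamilton, On the area distortion by quasiconformal
mappings, \emph{Proc. Amer. Math. Soc.} 123 (1995).
\bibitem{guerra} A. Guerra, Quasiconvexity of the Burkholder function on symmetric
matrices, arXiv:2608.23388 (2026).
\bibitem{gurson} A. L. Gurson, Continuum theory of ductile rupture by void nucleation and
growth, Part I, \emph{J. Eng. Mater. Technol.} 99 (1977).
\bibitem{gr} B. Gustafsson and J. Roos, Partial balayage on Riemannian manifolds,
\emph{J. Math. Pures Appl.} 118 (2018).
\bibitem{gs} B. Gustafsson and M. Sakai, Properties of some balayage operators, with
applications to quadrature domains and moving boundary problems,
\emph{Nonlinear Anal.} 22 (1994).
\bibitem{hashin} Z. Hashin, The elastic moduli of heterogeneous materials,
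\emph{J. Appl. Mech.} 29 (1962).
\bibitem{hs} Z. Hashin and S. Shtrikman, A variational approach to the theory of the
elastic behaviour of multiphase materials, \emph{J. Mech. Phys. Solids} 11 (1963).
\bibitem{idiart} M. I. Idiart, Nonlinear sequential laminates reproducing hollow sphere
assemblages, \emph{C. R. M\'ecanique} 335 (2007).
\bibitem{lps} J.-B. Leblond, G. Perrin and P. Suquet, Exact results and approximate models
for porous viscoplastic solids, \emph{Int. J. Plasticity} 10 (1994).
\bibitem{oss} Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type
$(1,1)$ bound for the vector Riesz transform, preprint (2026).
\bibitem{pc} P. Ponte Casta\~neda, The effective mechanical properties of nonlinear
isotropic composites, \emph{J. Mech. Phys. Solids} 39 (1991).
\bibitem{suquet} P. Suquet, On bounds for the overall potential of power law materials
containing voids with an arbitrary shape, \emph{Mech. Res. Commun.} 19 (1992).
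\bibitem{willis} J. R. Willis, On methods for bounding the overall properties of nonlinear
composites, \emph{J. Mech. Phys. Solids} 39 (1991).
\end{thebibliography}
\end{document}
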